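\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[top=2.1cm,bottom=2.1cm,left=2.4cm,right=2.4cm]{geometry}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}
\title{A short proof of the optimality of partitions in the coupon
collector's problem with group drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A collector receives independent, identically distributed $s$-element
subsets of a set of $a$ coupons. Zderzhikov and Shabanov proved that, when
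$s\mid a$, the uniform distribution on the blocks of a partition gives the
highest probability of a complete collection after any number of draws.
They deduced that it minimizes the expected collection time, and showed
that no other distribution is optimal. We prove this theorem, with all
cases of equality, by a short induction that removes one set at a time
from the support. The induction compares exponential generating functions
coefficient by coefficient.

The same formalism shortens their solution of the case $s=2$ with $a$ odd,
in which a triangle together with a matching is optimal. There we keep
their plan and replace its two longest steps by differentiating explicit
products.
\end{abstract}

\section{Introduction}

In the coupon collector's problem with group drawings, the coupons
$[a]=\{1,\ldots,a\}$ arrive in sets $D_1,D_2,\ldots$ of size $s$, drawn
independently from a distribution $y$. Let $T_y$ be the first $k$ with
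$D_1\cup\cdots\cup D_k=[a]$, and put
\[
 \Phi_k(y)=\P(T_y\le k),\qquad\text{so that}\qquad
 \E T_y=\sum_{k\ge0}\bigl(1-\Phi_k(y)\bigr).
\]
The problem is to choose $y$ so as to maximize $\Phi_k(y)$ or to minimize
$\E T_y$. The maximum of $\Phi_k$ is also the parameter
$\alpha_{\max}(a,a-s,k)$ from the theory of $(a:b)$-cuts in
hypergraphs~\cite{ZS}.

\subsection{Previous work}

For $s=1$ it is classical that equal probabilities are best; see Boneh and
Hofri~\cite{BH}. For $s\mid a$, call $y$ a \emph{partition distribution}
if it is uniform on $a/s$ pairwise disjoint sets. Fang and
Chang~\cite{FC} showed that such distributions are optimal when $a=2s$,
and raised the question for other divisors.
Schilling~\cite[Conjecture~6.2.1]{Sch} conjectured that they are the only
minimizers of $\E T_y$. For $s=2$, Caron, Hlynka and McDonald~\cite{CHM}
conjectured that $\E T_y$ is minimized on a perfect matching if $a$ is
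even, and on a triangle with a matching of the other coupons if $a$ is odd.

Zderzhikov and Shabanov~\cite{ZS} settled both conjectures, and determined
the maximizers of every $\Phi_k$ in these two cases. We know of no other
proofs. For $s\mid a$ they represent a rational distribution by a bag of
numbered tickets and encode each covering sequence as a sequence of
colored tickets. A decoding procedure shows that the encoding is
injective. Rounding and a limit then handle arbitrary distributions, and
the equality case comes from counting sequences outside the image.

\subsection{Main results and outline}

\paragraph{Partitions when $s\mid a$.}
Our main result is a simpler proof of the partition
theorem~\cite[Theorems~5.1 and~5.4]{ZS}, including uniqueness for each
number of draws and for the expected time. It is given in
Section~\ref{sec:div}. Apart from the elementary facts in
Section~\ref{sec:gf}, it uses nothing else.

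\paragraph{Triangles and matchings when $s=2$.}
Section~\ref{sec:pairs} gives a shorter proof
of~\cite[Theorems~7.1--7.3]{ZS}, which settle the second conjecture. It
cites only the friendship theorem and the minimax theorem. We do not
revisit the results of~\cite{ZS} on missing sets, on two draws, or on
components of the support.

\paragraph{Main ideas of the proofs.}
A sequence of draws either avoids a given set $G$ or contains it. The
resulting deletion--contraction identity for covering sequences has the
same form as the identity $e^{ct}-1=(e^{(c-g)t}-1)+e^{(c-g)t}(e^{gt}-1)$.
Matching the two proves Lemma~\ref{lem:key} by induction, for arbitrary
real weights and all $k$ at once. The same lemma gives the equality case.

The choice of a least likely uncovered coupon, and the division of the
sorted marginal probabilities into groups of $s$, are taken
from~\cite{ZS}. Poole~\cite{Poole} used a related greedy exposure of edges
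in random hypergraphs. Exponential generating functions for coupon
collecting~\cite{FGT} and deletion--contraction for edge covers~\cite{AO}
are standard. Our contribution is the inductive statement, which makes the
encoding, the decoding and the limit unnecessary.

For $s=2$ the plan is that of~\cite{ZS}. In particular,
Lemmas~\ref{lem:cycle} and~\ref{lem:stars} and the choice of an extremal
counterexample are theirs, and we include the proofs. The savings come
mainly from two places. They exclude bouquets of triangles by finite
transfers of weight, analyzed through injections on words. We observe that
two derivatives suffice, and that these can be read off from a product
formula. Their concavity estimate likewise becomes a few lines of algebra.

\section{Generating functions and their comparison}\label{sec:gf}

A \emph{weighting} $y$ gives each $s$-subset $G$ of $[a]$ a weight
$y_G\ge0$. Its \emph{support} consists of the sets of positive weight, its
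\emph{mass} is $|y|=\sum_Gy_G$, and the \emph{degree} of a coupon $i$ is
$p_i=\sum_{G\ni i}y_G$. A \emph{word} is a finite sequence of sets from
the support, and its weight is the product of their weights. For
$U\subseteq[a]$ let
\[
 Z(y,U)=\sum_{k\ge0}\frac{t^k}{k!}
 \sum_{G_1\cup\cdots\cup G_k\supseteq U}y_{G_1}\cdots y_{G_k},
 \qquad Z(y)=Z(y,[a]).
\]
If $|y|=1$, then $Z(y)=\sum_k\Phi_k(y)t^k/k!$. The series of the nonempty
words in one letter of weight $c$ is
\[
 B(c)=e^{ct}-1.
\]
We use the usual product rule: if the letters are divided into classes and
a separate condition is placed on the subword in each class, then the
corresponding series multiply.

Write $f\preceq g$ if all coefficients of $g-f$ are nonnegative. This
relation is preserved under multiplication by a series $\succeq0$. Call
$f$ \emph{$n$-positive} if $f\succeq0$ and the coefficient of $t^k$ is
positive for every $k\ge n$. For $c>0$ the series $B(c)$ is $1$-positive.
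Multiplying an $n$-positive series by $t$ or by a $1$-positive series
makes it $(n+1)$-positive. The following lemma is the classical case $s=1$.

\begin{lemma}[Equal weights]\label{lem:equal}
If $c_1,\ldots,c_q\ge0$ have mean $c$ and are not all equal, then
$B(c)^q-\prod_jB(c_j)$ is $q$-positive.
\end{lemma}

\begin{proof}
Choose $c_i<c<c_j$ and replace these two numbers by $c$ and $c_i+c_j-c$.
Since $x\mapsto x^k$ is strictly convex for $k\ge2$, the product
$B(c_i)B(c_j)=e^{(c_i+c_j)t}-e^{c_it}-e^{c_jt}+1$ gains a $2$-positive
series. After at most $q-1$ such steps all the numbers equal $c$. In the
last step the other $q-2$ factors are $B(c)$, so that step gains a
$q$-positive series.
\end{proof}

\section{Drawn sets in the case \texorpdfstring{$s\mid a$}{s | a}}\label{sec:div}

\begin{theorem}[Optimality of partitions]\label{thm:main}
Let $a=qs$ with $q\ge2$. For every distribution $y$ on the $s$-subsets of
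$[a]$ and every $k\ge0$,
\begin{equation}\label{eq:main}
 \Phi_k(y)\le\sum_{j=0}^q(-1)^j\binom qj\Bigl(1-\frac jq\Bigr)^k,
\end{equation}
with $0^0=1$. Both sides vanish for $k<q$. For each $k\ge q$, equality
holds if and only if $y$ is a partition distribution.
\end{theorem}

A partition distribution has $Z(y)=B(1/q)^q$. The coefficient of $t^k/k!$
in this series is the right-hand side of~\eqref{eq:main}, and it is zero
for $k<q$. It remains to prove $Z(y)\preceq B(1/q)^q$ and to examine
equality.

\subsection{Removing one set at a time}

Let $G$ have weight $g$, and let $y-G$ be the weighting with that weight
reset to zero. A word containing $G$ covers $U$ exactly when its other
letters cover $U\setminus G$. Therefore
\begin{equation}\label{eq:dc}
 Z(y,U)=Z(y-G,U)+B(g)\,Z(y-G,U\setminus G).
\end{equation}
We pair this with the identity
\begin{equation}\label{eq:split}
 B(c)=B(c-g)+B(g)\,e^{(c-g)t}.
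\end{equation}

\begin{lemma}[A product bound]\label{lem:key}
Let $y$ be a weighting and $U\subseteq[a]$. Let $c_0,c_1,\ldots,c_r\ge0$
have sum $|y|$. Suppose that for each $j=1,\ldots,r$, more than $(j-1)s$
coupons of $U$ have degree at most $c_j$. Then
\[
 Z(y,U)\preceq e^{c_0t}B(c_1)\cdots B(c_r).
\]
\end{lemma}

\begin{proof}
We use induction on the size of the support. If $r=0$, the right-hand side
counts all words. Otherwise take $i\in U$ of degree at most $c_1$. If $i$
has degree zero, then $Z(y,U)=0$. These two cases include that of an empty
support.

Now let $G\ni i$ have weight $g>0$, so that $g\le c_1$. In $y-G$ no degree
has increased, and $i$ has degree at most $c_1-g$. Hence the hypothesis
holds for $y-G$ and $U$ with the numbers $(c_0;\,c_1-g,c_2,\ldots,c_r)$.
Since $U\setminus G$ lacks at most $s$ coupons of $U$, it also holds for
$y-G$ and $U\setminus G$ with $(c_0+c_1-g;\,c_2,\ldots,c_r)$.
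By~\eqref{eq:dc} and induction,
\[
 Z(y,U)\preceq e^{c_0t}\bigl[B(c_1-g)+B(g)e^{(c_1-g)t}\bigr]
 B(c_2)\cdots B(c_r).
\]
The bracket equals $B(c_1)$ by~\eqref{eq:split}.
\end{proof}

\begin{proof}[Proof of~\eqref{eq:main}]
Sort the degrees as $p_1\le\cdots\le p_a$, and let $c_j$ be the mean of
$p_{(j-1)s+1},\ldots,p_{js}$. The degrees sum to $s$, so
$c_1+\cdots+c_q=1$. The first $(j-1)s+1$ degrees are at most $c_j$.
Lemma~\ref{lem:key} with $c_0=0$ and Lemma~\ref{lem:equal} give
\begin{equation}\label{eq:chain}
 Z(y)\preceq B(c_1)\cdots B(c_q)\preceq B(1/q)^q.\qedhere
\end{equation}
\end{proof}

\subsection{Cases of equality}

Suppose that~\eqref{eq:main} is an equality for some $k\ge q$, and put
$c=1/q$. By Lemma~\ref{lem:equal}, all the $c_j$ in~\eqref{eq:chain} equal
$c$. The $s$ smallest degrees thus have the same mean as the $s$ largest,
so every degree equals $c$.

Assume that two distinct sets $G,H$ of weights $g,h>0$ intersect. Put
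$y'=y-G$ and $y''=y'-H$. In $y''$, a coupon of $G\cap H$ has degree
$c-g-h$, and a coupon of $G\setminus H$ has degree $c-g$.
Lemma~\ref{lem:key} therefore gives
\begin{align*}
 Z(y'')&\preceq B(c-g-h)\,B(c)^{q-1},\\
 Z(y'',[a]\setminus H)&\preceq e^{(c-h)t}B(c-g)\,B(c)^{q-2}
   =e^{(c-g-h)t}\bigl(B(c)-B(g)\bigr)B(c)^{q-2},\\
 Z(y',[a]\setminus G)&\preceq e^{(c-g)t}B(c)^{q-1}.
\end{align*}
By~\eqref{eq:dc}, applied twice, $Z(y)$ is the sum of the left-hand sides
with multipliers $1$, $B(h)$ and $B(g)$. Add the right-hand sides in the
same way and apply~\eqref{eq:split} twice. The result is
\[
 Z(y)\preceq B(c)^q-e^{(c-g-h)t}B(g)B(h)B(c)^{q-2}.
\]
The subtracted series is $q$-positive, which contradicts equality at $k$.
So the sets in the support are pairwise disjoint. As every degree is
$1/q$, they partition $[a]$ and each has weight $1/q$. This completes the
proof of Theorem~\ref{thm:main}.\qed

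\subsection{The expected time}

\begin{theorem}[Least expected collection time]\label{thm:mean}
If $a=qs$ with $q\ge2$, then $\E T_y\ge qH_q$, where
$H_q=\sum_{j=1}^q1/j$. Equality holds exactly for the partition
distributions.
\end{theorem}

\begin{proof}
Under a partition distribution with $j$ blocks still unseen, a new block
takes $q/j$ draws on average, so $\E T_y=qH_q$. For any other
distribution, Theorem~\ref{thm:main} shows that each term of
$\sum_k(1-\Phi_k)$ is at least as large, and that the term with $k=q$ is
larger.
\end{proof}

\section{Drawn sets in the case \texorpdfstring{$s=2$}{s=2}}\label{sec:pairs}

The support is now a graph on $[a]$. A component with two vertices is
called an \emph{isolated edge}. Even $a$ is covered by
Section~\ref{sec:div}. For $a=3$ and $k\ge1$ we have
$\Phi_k=1-\sum_ey_e^k$. By strict convexity the uniform distribution is
then the only maximizer for each $k\ge2$, and so it is the only minimizer
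of $\E T_y$. The optimal values are $1-3^{1-k}$ and $5/2$.

From now on $a=2m+3\ge5$, so $\Phi_k=0$ for $k<m+2$. For $0<\theta<1$, the
\emph{canonical} distribution $y^\theta$ has support $K_3\sqcup mK_2$,
with weight $v=\theta/3$ on each edge of the triangle and
$u=(1-\theta)/m$ on each isolated edge. We disregard the labeling of the
coupons. A cover needs every isolated edge and two or three edges of the
triangle, so
\begin{equation}\label{eq:canon}
 Z(y^\theta)=B(u)^m\bigl(3B(v)^2+B(v)^3\bigr).
\end{equation}
Put
\[
 f_k(\theta)=\Phi_k(y^\theta),\qquad E(\theta)=\E T_{y^\theta},\qquad
 I=[\theta_-,\theta_+]=\Bigl[\frac3{2m+3},\frac2{m+2}\Bigr].
\]
The endpoints $\theta_-$ and $\theta_+$ correspond to $u=2v$ and $u=3v/2$.

\begin{theorem}[One distribution for all $k$]\label{thm:dom}
For every distribution $y$ on pairs there is a $\theta\in I$ such that
$\Phi_k(y)\le f_k(\theta)$ for all $k\ge0$.
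\end{theorem}

\begin{theorem}[The optimal distributions]\label{thm:opt}
\leavevmode
\begin{enumerate}
\item For $k\ge m+2$, the function $f_k$ has exactly one critical point
$\theta_k$ in $(0,1)$, and $y^{\theta_k}$ is the only maximizer of
$\Phi_k$. We have $\theta_-<\theta_k\le\theta_+$, with
$\theta_k=\theta_+$ exactly when $k=m+2$.
\item The function $E$ has exactly one critical point $\theta_E$ in
$(0,1)$, and $y^{\theta_E}$ is the only minimizer of $\E T_y$. We have
$\theta_-<\theta_E<\theta_+$.
\end{enumerate}
\end{theorem}

\subsection{Local changes of the weights}

\begin{lemma}[Leaves]\label{lem:leaf}
Suppose that $j$ is the only neighbor of $i$, that $w\ne i$ is another
neighbor of $j$, and that $\Phi_k(y)>0$. For some $z\ne w$, moving weight
from $jw$ to $wz$ gives every $\Phi_n$ a nonnegative derivative and gives
$\Phi_k$ a positive one.
\end{lemma}

\begin{proof}
Let $R$ be the set left uncovered by $n-1$ draws. Then
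$\partial\Phi_n/\partial y_e=n\P(R\subseteq e)$. If $j\in R$ then
$i\in R$, so $R\subseteq\{j,w\}$ is equivalent to $R\subseteq\{w\}$. The
derivative in question is therefore $n\P(z\in R\subseteq\{w,z\})\ge0$.

Take a covering word of length $k$ and delete a letter containing $w$, say
$wz$. If the remaining word misses $z$, this $z$ works. Otherwise it
misses at most $w$, and so it contains $ij$. Replacing every $ij$ by $jw$
gives a word that misses only $i$, and $z=i$ works.
\end{proof}

\begin{lemma}[Four-cycles]\label{lem:cycle}
Let $1234$ be a cycle in the support. Obtain $y_\eps$ by adding $\eps$ to
the weights of $12$ and $34$ and subtracting it from those of $23$ and
$41$. Then each $\Phi_k(y_\eps)$ is convex in $\eps$. If the support at
the largest feasible $\eps$ is $K_3\sqcup mK_2$, the convexity is strict
for all $k\ge m+2$.
\end{lemma}

\begin{proof}
Suppose that the letters outside the cycle leave a set
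$R\subseteq\{1,2,3,4\}$ uncovered. The words in the four cycle edges that
cover $R$ have series $\sum_{S\subseteq R}(-1)^{|S|}e^{w_St}$, where $w_S$
is the total weight of the cycle edges avoiding $S$. This weight depends
on $\eps$ only if $S$ is an edge $e$ of the cycle, and then it is the
weight of the opposite edge $\bar e$. Hence
\[
 Z(y_\eps)=\text{const}+\sum_eN_e\exp\bigl((y_\eps)_{\bar e}\,t\bigr).
\]
Here $N_e\succeq0$ counts the words in the edges outside the cycle that
avoid both ends of $e$ and cover $[a]\setminus\{1,2,3,4\}$. This proves
convexity.

If the final support is $K_3\sqcup mK_2$, one of its disjoint edges
$12,34$ is isolated, say $34$. Choose $m+2$ of its edges that cover $[a]$
and include $12$ and $34$. The other $m$ edges form a word counted by
$N_{34}$. So for $k\ge m+2$, the function $\Phi_k(y_\eps)$ includes a
positive multiple of the strictly convex term $(y_{12}+\eps)^{k-m}$.
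\end{proof}

\begin{lemma}[Vertices without a common neighbor]\label{lem:stars}
Suppose that $P$ and $Q$ have no common neighbor. For $i,j\notin\{P,Q\}$
put $\xi_i=y_{Pi}$ and $\zeta_j=y_{Qj}$, and assume that $X=\sum\xi_i$ and
$Y=\sum\zeta_j$ satisfy $0<X\le Y$. Form $y'$ by deleting the edges $Pi$
and $Qj$, adding $X$ to the weight of $PQ$, and adding $\xi_i\zeta_j/X$ to
the weight of $ij$. Then $\Phi_k(y')\ge\Phi_k(y)$ for all $k$. The
inequality is strict if some word of length $k-1$ in the support of $y$
has union $[a]\setminus\{P,Q\}$.
\end{lemma}

\begin{proof}
Call a draw \emph{first}, \emph{second} or \emph{unchanged}, with
probabilities $X$, $Y$ and $1-X-Y$. A first draw is $Pi$ under $y$ and
$PQ$ under $y'$. A second draw is $Qj$ under $y$ and $ij$ under $y'$. Here
$i$ and $j$ are independent with laws $\xi/X$ and $\zeta/Y$. Condition on
the positions and values of the unchanged draws. We may assume that they
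cover all vertices other than $P$, $Q$ and their neighbors.

Let $\alpha_n$ be the probability that $n$ samples from $\xi/X$ include
every uncovered $i$ with $\xi_i>0$. Define $\beta_n$ likewise for $\zeta$.
Both sequences are nondecreasing. Suppose there are $r$ first and $\ell$
second draws. If $r\ell=0$ and no unchanged draw is $PQ$, then $y$ fails
to cover. In every other case the probability of covering is
$\alpha_r\beta_\ell$ under $y$ and $\alpha_\ell\beta_\ell$ under $y'$.
These agree if $r=\ell$. For $r<\ell$, the joint gain from the cases
$(r,\ell)$ and $(\ell,r)$ is a positive multiple of
\[
 (\alpha_\ell-\alpha_r)(X^rY^\ell\beta_\ell-X^\ell Y^r\beta_r)\ge0.
\]
Finally, if $k-1$ unchanged draws have union $[a]\setminus\{P,Q\}$, then
one first draw completes the cover under $y'$, while no single draw does
so under $y$.
\end{proof}

\subsection{Bouquets of triangles}

A \emph{bouquet} consists of triangles that share one vertex and are
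otherwise disjoint.

\begin{lemma}[Bouquets]\label{lem:bouquet}
Suppose that the support consists of a bouquet of $\nu\ge2$ triangles and
$m+1-\nu$ isolated edges. There is a direction, preserving the mass and
changing only edges of the support, along which $Z'$ or $Z''$ is
$(m+2)$-positive.
\end{lemma}

\begin{proof}
In triangle $r$, let $x_r,x_r'$ be the weights of the two \emph{spokes},
which meet the center, and let $h_r$ be the weight of the \emph{base}. Put
$\sigma_r=x_r+x_r'$ and $B_r=B(h_r)$. The words in this triangle that
cover both ends of the base have series
\[
 A_r=B_re^{\sigma_rt}+B(x_r)B(x_r')
    =e^{(h_r+\sigma_r)t}-e^{x_rt}-e^{x_r't}+1.
\]
Subtracting the words that miss the center, we find that the covers of the
bouquet have series
\[
 F=\prod_rA_r-\prod_rB_r.
\]
The isolated edges multiply $F$ by $m+1-\nu$ fixed $1$-positive factors.
It therefore suffices to make $F'$ or $F''$ a $(\nu+1)$-positive series.
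The inequalities $B(x)\preceq xte^{xt}$ and $t\preceq B_r/h_r$ give
$B(x_r)B(x_r')\preceq(\sigma_r^2t/h_r)B_re^{\sigma_rt}$, whence
\begin{equation}\label{eq:petal}
 B_re^{\sigma_rt}\preceq A_r\preceq B_re^{(\sigma_r+\sigma_r^2/h_r)t}.
\end{equation}

\emph{Case 1: $h_r\le\sum_{\ell\ne r}\sigma_\ell$ for some $r$.}
Move weight from the spoke of weight $x_r$ to base $r$. By the lower bound
in~\eqref{eq:petal},
\[
 F'=t\Bigl(e^{x_rt}\prod_{\ell\ne r}A_\ell
          -e^{h_rt}\prod_{\ell\ne r}B_\ell\Bigr)
 \succeq tB(x_r)\prod_{\ell\ne r}A_\ell,
\]
and the last series is $(\nu+1)$-positive.

\emph{Case 2: $h_r>\sum_{\ell\ne r}\sigma_\ell$ for all $r$.}
Number the triangles so that $\sigma_1\ge\sigma_2\ge\cdots$. Put
$S=\sum_{r\ge3}\sigma_r$, $\mathcal A=\prod_{r\ge3}A_r$ and
$\mathcal B=\prod_{r\ge3}B_r$. For $r\ge3$ we have $h_r>S$, so
$\sum_{r\ge3}\sigma_r^2/h_r\le\sigma_2$. Since $h_1,h_2>S+\sigma_2$, the
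upper bound in~\eqref{eq:petal} gives
\[
 \mathcal A\preceq e^{h_it}\mathcal B\qquad(i=1,2).
\]
Add $\eps$ to both spokes of triangle $1$ and subtract $\eps$ from its
base. Do the opposite in triangle $2$. This multiplies $A_1-1$ and $B_2+1$
by $e^{\eps t}$, and multiplies $A_2-1$ and $B_1+1$ by $e^{-\eps t}$.
Consequently, at $\eps=0$,
\[
 F''=t^2\bigl[(A_1+A_2-2)\mathcal A+(e^{h_1t}+e^{h_2t})\mathcal B\bigr]
 \succeq t^2(A_1+A_2)\mathcal A,
\]
which is again $(\nu+1)$-positive.
\end{proof}

\subsection{The support and weights of an optimum}

We use the friendship theorem of Erd\H os, R\'enyi and
S\'os~\cite[Theorem~6]{ERS}: if any two distinct vertices of a finite
graph with at least three vertices have exactly one common neighbor, then
the graph is a bouquet.

\begin{proposition}[Optima are canonical]\label{prop:structure}
Let $L(y)=\sum_{k\ge m+2}\lambda_k(1-\Phi_k(y))$. Suppose either that all
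$\lambda_k=1$, or that the $\lambda_k$ are nonnegative, finitely supported
and not all zero. Then $L$ attains its minimum over all distributions on
pairs, and every minimizer is canonical.
\end{proposition}

\begin{proof}
The minimum exists because $L$ is lower semicontinuous, and it is at most
$L(y^{1/2})<\sum_k\lambda_k$. So each minimizer $y$ has $\Phi_k(y)>0$ for
some $k$ with $\lambda_k>0$. In particular, its support has no isolated
vertex. By inclusion--exclusion, $1-\Phi_k$ is a signed sum, over nonempty
$S\subseteq[a]$, of the $k$th powers of the probabilities that a draw
avoids $S$. Near $y$ these probabilities are bounded away from $1$, so $L$
may be differentiated termwise. By Lemma~\ref{lem:leaf}, every leaf of the
support lies on an isolated edge.

Suppose that some minimizer has a support other than $K_3\sqcup mK_2$.
Among these, choose $y$ with the most isolated edges, and then with the
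fewest edges. Let $C$ be its support with the isolated edges and their
ends removed. Then $C$ has odd order, and each of its vertices has at
least two neighbors. It is not a triangle, so it has at least five
vertices.

\emph{The graph $C$ has no four-cycle.} Otherwise apply
Lemma~\ref{lem:cycle}. Each term of $L(y_\eps)$ is concave, and the sum is
smallest at the interior point $\eps=0$. So $L(y_\eps)$ is constant. At
the largest feasible $\eps$ we get a minimizer with fewer edges and no
fewer isolated edges, whose support must be $K_3\sqcup mK_2$. The lemma
then makes $L(y_\eps)$ strictly concave, a contradiction.

\emph{Any two vertices $P,Q$ of $C$ have a common neighbor.} Otherwise
Lemma~\ref{lem:stars}, with $P$ and $Q$ interchanged if necessary, gives a
minimizer $y'$ with the additional isolated edge $PQ$. Its support must be
$K_3\sqcup mK_2$. The edges of $y$ that avoid $P$ and $Q$ cover all other
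vertices, since each other vertex of $C$ has at least two neighbors, at
most one of them in $\{P,Q\}$. These edges survive in $y'$, so they lie in
a copy of $K_3\sqcup(m-1)K_2$, and $m+1$ of them already cover
$[a]\setminus\{P,Q\}$. The lemma now gives $\Phi_k(y')>\Phi_k(y)$ for all
$k\ge m+2$, a contradiction.

By the friendship theorem, $C$ is a bouquet of at least two triangles.
Lemma~\ref{lem:bouquet} supplies a line through $y$, feasible in both
directions, along which $L'<0$ or $L''<0$. This is impossible at a
minimum.

Thus every minimizer has support $K_3\sqcup mK_2$. With weights $u_i$ on
the isolated edges and $v_1,v_2,v_3$ on the triangle,
\[
 Z(y)=\prod_{i=1}^mB(u_i)\cdot
 \bigl(e^{(v_1+v_2+v_3)t}-e^{v_1t}-e^{v_2t}-e^{v_3t}+2\bigr).
\]
The last factor is $2$-positive. If the $u_i$ or the $v_j$ are unequal,
averaging them adds an $(m+2)$-positive series, by Lemma~\ref{lem:equal}
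or by strict convexity, respectively. Hence the minimizer is canonical.
\end{proof}

\subsection{Dependence on the mass of the triangle}

\begin{lemma}[Signs of the derivatives]\label{lem:signs}
Let $k\ge m+2$. Then $f_k'>0$ on $(0,\theta_-]$ and $f_k'<0$ on
$(\theta_+,1)$. Also $f_k'(\theta_+)\le0$, with equality exactly when
$k=m+2$. Finally, $f_k''<0$ on $I$.
\end{lemma}

\begin{proof}
Put $U=B(u)$, $V=B(v)$ and $W=3V^2+V^3$, so that $Z=U^mW$
by~\eqref{eq:canon}. The derivatives in $\theta$ are $U'=-t(U+1)/m$,
$V'=t(V+1)/3$ and $W'=t(W+2V)$. Hence
\[
 Z'=t\,(2U^mV-U^{m-1}W)=tU^{m-1}V\,(2e^{ut}-e^{2vt}-e^{vt}).
\]
So $f_k'$ is a combination, with positive coefficients, of the numbers
$d_j=2u^j-(2v)^j-v^j$ for $1\le j\le k-m-1$. If $u\ge2v$, all of them are
positive. If $u\le3v/2$, then $d_j<0$ for $j\ge2$ by strict convexity, and
$d_1\le0$ with equality only when $u=3v/2$. This proves the claims about
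$f_k'$.

Differentiating again gives
\[
 Z''/t^2=\tfrac23U^m-\tfrac43U^mV-4U^{m-1}V-\tfrac1mU^{m-1}W
         +\tfrac{m-1}mU^{m-2}W,
\]
where the last term is zero if $m=1$. On $I$ we have
$\frac32V\preceq U\preceq B(2v)=V^2+2V$. Drop the fourth term. Use
$U\preceq V^2+2V$ in the first, $U\succeq V$ in the second, and
$W\preceq\frac23U(V^2+3V)$ in the last. This gives
\[
 Z''/t^2\preceq U^{m-1}\bigl[\tfrac23(V^2+2V)-\tfrac43V^2-4V
 +\tfrac23(V^2+3V)\bigr]=-\tfrac23U^{m-1}V.
\]
Thus $-Z''$ is $(m+2)$-positive on $I$.
\end{proof}

\subsection{The two optimization problems}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
In both parts the optimum is attained, and only at canonical
distributions, by Proposition~\ref{prop:structure}. Part~(i) now follows
from Lemma~\ref{lem:signs}. For part~(ii), differentiate
$E=\sum_k(1-f_k)$ termwise. The lemma gives $E'<0$ on $(0,\theta_-]$,
$E'>0$ on $[\theta_+,1)$, and $E''>0$ on $I$.
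\end{proof}

The optimal values are explicit in terms of $\theta_k$ and $\theta_E$.
Formula~\eqref{eq:canon} gives $f_k$, and evaluating beta integrals gives
\begin{align*}
 E(\theta)&=\int_0^\infty\bigl(1-e^{-t}Z(y^\theta)\bigr)\,dt
 =\int_0^\infty\bigl[1-(1-e^{-ut})^m(1-3e^{-2vt}+2e^{-3vt})\bigr]\,dt\\
 &=\frac{H_m}u+\frac3{2v}\prod_{j=1}^m\frac{ju}{ju+2v}
 -\frac2{3v}\prod_{j=1}^m\frac{ju}{ju+3v}.
\end{align*}

\subsection{Comparison for all numbers of draws}

We use the minimax theorem~\cite{Sion} in the following form. If $\Psi$ is
continuous on a product of two compact convex subsets of Euclidean spaces,
concave in the first variable and convex in the second, then
$\max_\theta\min_\lambda\Psi=\min_\lambda\max_\theta\Psi$.

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
Fix $y$ and $n\ge m+2$. For $\theta\in I$ and a probability vector
$\lambda=(\lambda_{m+2},\ldots,\lambda_n)$, put
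\[
 \Psi(\theta,\lambda)=\sum_{k=m+2}^n\lambda_k\bigl(f_k(\theta)-\Phi_k(y)\bigr).
\]
This is linear in $\lambda$, and concave in $\theta$ by
Lemma~\ref{lem:signs}. By Proposition~\ref{prop:structure}, some
$y^\theta$ maximizes $\sum_k\lambda_k\Phi_k$, and $\theta\in I$ by
Lemma~\ref{lem:signs}. Hence $\max_\theta\Psi\ge0$ for every $\lambda$.
The minimax theorem gives a single $\theta\in I$ with
$f_k(\theta)\ge\Phi_k(y)$ for all $k\le n$. The sets of such $\theta$ are
nonempty, compact and decreasing in $n$, so they have a common point.
\end{proof}

\section{Further questions}

Lemma~\ref{lem:key} uses only the degrees, and it treats all $k$ at once.
Our proof of Theorem~\ref{thm:dom} instead passes through an extremal
counterexample and does not identify $\theta$. Is there a version of the
lemma, with a factor for the triangle, that proves Theorem~\ref{thm:dom}
directly and expresses $\theta$ through the degrees of $y$? Such a version
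might also apply to $a=7$ and $s=3$, one of the smallest cases left open
in~\cite{ZS}.

\end{document}
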